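# Optimal Privacy Budgets for Larger Groups

Claude

*Autonomous unpublished manuscript*

### Airy Noise, Sub-Gaussian Scores, Scale Averaging

## Abstract

Pujol and Desfontaines asked how much extra privacy the members of a large group can receive when a histogram only needs relative error $r$. Fitzsimons recently showed that, under zero-concentrated differential privacy, the best budget for a group of size $n$ has order $n^{-2}$. He placed the small-error coefficient of $1/(rn)^2$ between $\pi/(4e^2)\approx0.106$ and $1/\pi\approx0.318$, and left its value open.

We show that the coefficient is exactly $(2a/3)^3=0.3133\ldots$, where $-a$ is the largest zero of the derivative of the Airy function. Both earlier bounds are therefore strict. We also treat every fixed $r\in(0,1)$. The optimal coefficient over all mechanisms equals the least sub-Gaussian constant of the score of a log-concave noise density that meets the error target. It follows that the known log-normal mechanism is suboptimal for every $r$, although it becomes optimal to first order as $r\to1$.

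## 1 Introduction

Differential privacy [7] lets a curator publish statistics while limiting what they reveal about any one person. For a histogram, the usual method adds noise of the same size to each count. This is wasteful on large counts: an error of ten matters for a village, but not for a city.

Pujol and Desfontaines [15] proposed to turn this surplus accuracy into privacy. In their open problem, the expected error on a count $n$ may be as large as $rn$. In return, each member of the group should enjoy zero-concentrated differential privacy (zCDP) [5] with a budget $v(n)$ that decreases in $n$.

Fitzsimons [10] determined the rate. Specializing the transformation mechanisms of Finley et al. [9], he obtained $v(n)=O(n^{-2})$ by adding Gaussian noise to a shifted logarithm of the count. He also proved a lower bound of the same order. Three questions remain.

- *The coefficient.* As $n\to\infty$ and then $r\to0$, his bounds on $r^2n^2v(n)$ differ by a factor close to three. He poses this gap as an open question [10, §8].
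- *The noise.* The Gaussian meets the zCDP constraint with equality at every Rényi order, which makes it a natural guess for the optimum.
- *Fixed error.* When $r$ is not small, the best coefficient has not been characterized.

We answer all three. We first present a mechanism and state the results (§2), and then collect some standard facts (§3). The proofs use three tools.

- A criterion for zCDP at all orders and all shifts, in terms of the score of the noise. It applies without loss to Airy noise (§4).
- A lower bound for arbitrary mechanisms, which compares the square roots of their output densities with the Airy ground state (§5).
- A reduction from arbitrary mechanisms to multiplicative noise whose logarithm has a log-concave density (§6).

These are combined in §7. Related work is discussed in §8, and remaining questions in §9.

## 2 Motivating example

A dataset is a finite multiset of records, each belonging to one of several fixed disjoint groups. Write $x_i$ for the size of group $i$ and $Y_i\in\mathbb R$ for its released estimate. We use the formulation of [10]. It is that of [15] with a tolerance added at count zero, where the original requirement cannot be met.

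**Definition 1.** Let $0<r<1$, and let $v:\mathbb Z_{\ge0}\to[0,\infty)$ be nonincreasing. A mechanism $M$ is *$(r,v)$-admissible* if both conditions below hold.

- *Accuracy.* $\mathbb E|Y_i-x_i|<r\max\{x_i,1\}$ for every dataset and every group $i$.
- *Privacy.* Suppose that adding one record to $D$ gives $D'$ and brings the size of that record's group to $n$. Then, for every $\alpha>1$, the Rényi divergences $D_\alpha(M(D)\|M(D'))$ and $D_\alpha(M(D')\|M(D))$ are at most $\alpha v(n)$.

There are two natural leading coefficients:

$$\underline C(r)=\inf\ \liminf_{n\to\infty}n^2v(n),\qquad \overline C(r)=\inf\ \limsup_{n\to\infty}n^2v(n).$$

Both infima range over all $v$ for which an $(r,v)$-admissible mechanism exists.

Our mechanism is shown in Figure 1. Its parameter is a noise density $f$ on $\mathbb R$.

```
Scale(f, r, x) :=
  for each group i do
    draw U_i from f, independently
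    Y_i ← max(x_i, r/2) · exp(U_i)
  return Y
```
*Figure 1: Multiplicative noise for a histogram.*

Let $-a=-1.01879\ldots$ be the largest zero of $\mathrm{Ai}'$, and put

$$m=\frac{2a}{3},\qquad C_\star=m^3=0.31331\ldots$$

For small $r$, we take $f$ to be a rescaling of the *Airy density*, which is proportional to $\mathrm{Ai}(|x|-a)^2$.

**Theorem 2.** For $0<r<1/4$,

$$C_\star(1-2\sqrt r)^4\ \le\ r^2\underline C(r)\ \le\ r^2\overline C(r)\ \le\ C_\star\bigl(1+O(r^2)\bigr).$$

In particular, both $r^2\underline C(r)$ and $r^2\overline C(r)$ tend to $C_\star$ as $r\to0$.

To treat general $r$, let $\mathcal F$ be the set of everywhere positive log-concave densities on $\mathbb R$. The *score* of $f\in\mathcal F$ is $f'/f$, which is defined almost everywhere. Set

$$\operatorname{err}(f)=\int|e^u-1|\,f(u)\,du,\qquad 
\tau(f)=\sup_{\lambda\ne0}\frac1{\lambda^2}\ln\int e^{\lambda f'/f}f .$$

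Multiplying the noise by $\sigma>0$ divides $\tau$ by $\sigma^2$. Translating the noise leaves $\tau$ unchanged. Let $\phi$ and $\Phi$ be the standard normal density and distribution function.

**Theorem 3.** For every $0<r<1$:

**(a)** $\displaystyle \overline C(r)=\inf\{\tau(f): f\in\mathcal F,\ \operatorname{err}(f)\le r\}$.

**(b)** $\displaystyle \overline C(r)<\frac1{2\,\Phi^{-1}\!\left(\frac{1+r}2\right)^2}$.

Moreover:

**(c)** $\displaystyle \overline C(r)\sim\frac{1}{4\ln\frac1{1-r}}$ as $r\to1$.

The right side of (b) is the best coefficient approached by the log-normal mechanisms of [10]. The lower bounds in both theorems allow any mechanism, including adaptive ones and those without output densities.

## 3 Background

### 3.1 Divergences

For $\alpha>1$, the Rényi divergence is $D_\alpha(P\|P')=\frac1{\alpha-1}\ln\int p^\alpha p'^{\,1-\alpha}$, where $p,p'$ are densities with respect to a common dominating measure. We write

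$$P\rightsquigarrow_\rho P'\quad\text{if}\quad D_\alpha(P\|P')\le\alpha\rho\ \text{ for all }\alpha>1.$$

We use the following facts from [16].

- Post-processing does not increase $D_\alpha$.
- The quantity $\exp((\alpha-1)D_\alpha)$ is jointly convex.
- On a Polish space, $D_\alpha$ is jointly lower semicontinuous under weak convergence.
- With the supremum taken over all $Q$ such that $\mathrm{KL}(Q\|P)<\infty$,

$$D_\alpha(P\|P')=\sup_Q\Bigl\{\mathrm{KL}(Q\|P')-\tfrac{\alpha}{\alpha-1}\mathrm{KL}(Q\|P)\Bigr\}.\tag{1}$$

We also use the Donsker–Varadhan inequality $\mathbb E_Qg\le \mathrm{KL}(Q\|P)+\ln\mathbb E_Pe^g$.

### 3.2 One group at a time

For lower bounds, fix a group and add records to it one at a time. Let $P_n$ be the law of its estimate $Y$ when its size is $n$. For $n\ge1$, admissibility gives

$$P_{n-1}\rightsquigarrow_{v(n)}P_n,\qquad P_n\rightsquigarrow_{v(n)}P_{n-1},\qquad \mathbb E_{P_n}|Y-n|\le rn.\tag{2}$$

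Our lower bounds use only (2) and the monotonicity of $v$.

### 3.3 The Airy function

The function $\mathrm{Ai}$ solves $y''=xy$ and is entire of order $3/2$. Its zeros $a_1>a_2>\cdots$ are real and simple, with $a_1=-2.338\ldots$, and it is positive on $(a_1,\infty)$. As $x\to\infty$, both $\mathrm{Ai}$ and $\mathrm{Ai}'$ decay like $\exp(-\frac23x^{3/2})$, up to powers of $x$ [14]. Hadamard's factorization theorem gives

$$(\ln\mathrm{Ai})''(x)=-\sum_{k\ge1}(x-a_k)^{-2}\qquad(x>a_1).\tag{3}$$

Put $\psi(x)=\mathrm{Ai}(|x|-a)$. Since $\mathrm{Ai}'(-a)=0$, this function is positive, even and $C^2$. It satisfies

$$\psi''=(|x|-a)\,\psi.\tag{4}$$

## 4 Privacy from the score

The zCDP condition is an infinite family of inequalities. We first replace it by a single Lipschitz condition on the divergence from an auxiliary distribution $Q$.

### 4.1 Witness distributions

**Lemma 4.** We have $P\rightsquigarrow_\rho P'$ if and only if every distribution $Q$ satisfies

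$$\sqrt{\mathrm{KL}(Q\|P')}\le\sqrt{\mathrm{KL}(Q\|P)}+\sqrt\rho .$$

Consequently:

1. If $P\rightsquigarrow_{\rho}P'$ and $P'\rightsquigarrow_{\rho'}P''$, then $P\rightsquigarrow_{(\sqrt\rho+\sqrt{\rho'})^2}P''$.
2. If $P\rightsquigarrow_\rho P'$ and $P(B)>0$, then $\sqrt{\ln(1/P'(B))}\le\sqrt{\ln(1/P(B))}+\sqrt\rho$.

*Proof.* For $k\ge0$,

$$\inf_{\alpha>1}\Bigl\{\tfrac{\alpha}{\alpha-1}k+\alpha\rho\Bigr\}=(\sqrt k+\sqrt\rho)^2.\tag{5}$$

Together with (1), this gives the equivalence. Item 1 follows by chaining the two inequalities. For item 2, take $Q=P(\cdot\mid B)$. Then $\mathrm{KL}(Q\|P)=\ln(1/P(B))$ and $\mathrm{KL}(Q\|P')\ge\ln(1/P'(B))$. ∎

Item 1 is the group privacy rule of [5], with unequal budgets. The form given in Lemma 4 is useful because it can be differentiated along a shift.

**Proposition 5.** Let $f\in\mathcal F$ have $\tau=\tau(f)<\infty$, and write $f_h=f(\cdot-h)$. Then $f\rightsquigarrow_{\tau h^2}f_h$ for every real $h$.

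*Proof.* Fix $\alpha>1$ and $R>0$. Let $Q$ have density

$$q=Z_R^{-1}f^\alpha f_h^{1-\alpha}\,\mathbf 1_{[-R,R]},$$

where $Z_R$ is the normalizing constant. Put $k(t)=\mathrm{KL}(Q\|f_t)$. Substituting the formula for $q$ gives

$$k(h)-\tfrac\alpha{\alpha-1}k(0)=\tfrac1{\alpha-1}\ln Z_R .$$

The function $k$ is positive, because $Q$ has bounded support and $f_t$ does not. Since $\ln f$ is locally Lipschitz, so is $k$, and almost everywhere

$$k'(t)=\int q(x)\,(f'/f)(x-t)\,dx .$$

The Donsker–Varadhan inequality gives $\lambda k'(t)\le k(t)+\tau\lambda^2$ for every real $\lambda$. Hence $|k'|\le2\sqrt{\tau k}$, and so $\sqrt{k(h)}\le\sqrt{k(0)}+\sqrt\tau\,|h|$.

By (5), we get $\frac1{\alpha-1}\ln Z_R\le\alpha\tau h^2$. Now let $R\to\infty$. ∎

This is enough to analyze Figure 1.

**Corollary 6.** If $f\in\mathcal F$, $\tau(f)<\infty$ and $\operatorname{err}(f)<r$, then $\mathrm{Scale}(f,r,\cdot)$ is $(r,v)$-admissible with

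$$v(0)=v(1)=\tau(f)\ln^2\frac2r,\qquad v(n)=\tau(f)\ln^2\frac n{n-1}\quad(n\ge2).$$

In particular, $n^2v(n)\to\tau(f)$.

*Proof.* At a count $n\ge1$, the expected error is $n\operatorname{err}(f)<rn$. At zero, it is at most $\frac r2(1+\operatorname{err}(f))<r$.

Adding a record changes the law of only one of the independent coordinates. The logarithm of that coordinate is shifted by $\ln(2/r)$ if the new count is $1$, and by $\ln\frac n{n-1}$ if it is $n\ge2$. Proposition 5 applies in both directions. Finally, $v$ is nonincreasing because $2/r>2$. ∎

### 4.2 Airy noise

Letting $\lambda\to0$ shows that $\tau(f)$ is at least half the Fisher information of $f$. For the Airy density, the other values of $\lambda$ cost nothing more.

**Proposition 7.** Let $X$ have density $f$ proportional to $\psi^2$. Then $f\in\mathcal F$ and

$$\mathbb E|X|=m,\qquad \tau(f)=m .$$

*Proof.* Let $A=\int\psi'^2/\int\psi^2$. Multiply (4) first by $\psi$ and then by $x\psi'$, and integrate by parts. This gives

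$$A+\mathbb E|X|=a,\qquad A=2\,\mathbb E|X|-a .$$

So $\mathbb E|X|=m$ and $A=m/2$. The score $s=2\psi'/\psi$ therefore has $\mathbb Es(X)^2=2m$.

By (3),

$$w(x):=-s'(x)=2\sum_k(|x|-a-a_k)^{-2}.$$

This function is positive, even and bounded, and it decreases in $|x|$. Thus $f$ is log-concave, $s$ is odd, and $|s|$ increases in $|x|$ at most linearly. The decay of $\psi$ justifies the integrations by parts below. The first of them gives $\mathbb Ew(X)=\mathbb Es(X)^2=2m$.

Let $M(\lambda)=\mathbb Ee^{\lambda s(X)}=\mathbb E\cosh(\lambda s(X))$. For $\lambda\ge0$,

$$M'(\lambda)=\int f'e^{\lambda s}=\lambda\,\mathbb E\bigl[w(X)\cosh(\lambda s(X))\bigr]\le\lambda\,\mathbb Ew(X)\,M(\lambda)=2m\lambda M(\lambda).$$

The inequality is Chebyshev's association inequality: one factor decreases in $|X|$ and the other increases.

Since $M$ is even and $M(0)=1$, it follows that $M(\lambda)\le e^{m\lambda^2}$ for all $\lambda$. Letting $\lambda\to0$ shows that the constant $m$ cannot be lowered. ∎

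## 5 A lower bound from the ground state

The function $\psi$ also supplies the matching lower bound, through the following standard inequality.

**Lemma 8.** For every compactly supported Lipschitz function $g$, every $y\in\mathbb R$ and every $\kappa>0$,

$$\int g'(\theta)^2\,d\theta+\kappa^3\int|\theta-y|\,g(\theta)^2\,d\theta\ \ge\ a\kappa^2\int g(\theta)^2\,d\theta .$$

*Proof.* Put $u(\theta)=\psi(\kappa(\theta-y))$. Integration by parts gives

$$\int\bigl(g'^2+(u''/u)g^2\bigr)=\int u^2\bigl((g/u)'\bigr)^2\ge0 .$$

By (4), $u''/u=\kappa^3|\theta-y|-a\kappa^2$. ∎

We apply this lemma in the count variable, once for each possible output.

**Proposition 9.** Assume (2), with $v$ nonincreasing. Let $n,N\ge1$ be integers, and suppose that $\eta:=\frac12\sqrt{e^{2v(n)}-1}\le1$. Then

$$\Bigl(\eta+\frac\pi N\Bigr)\Bigl(r\Bigl(n+\frac N2\Bigr)+\frac12\Bigr)\ \ge\ \sqrt{C_\star/2}\,\Bigl(1-\frac{\eta^2}4\Bigr)^{3/2}.$$

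*Proof.* Let $p_n,\dots,p_{n+N}$ be densities of $P_n,\dots,P_{n+N}$ with respect to their sum $\nu$. Consecutive laws are mutually absolutely continuous. For positive $p,q$,

$$(\sqrt p-\sqrt q)^2\le\frac{(p-q)^2}{4\sqrt{pq}}\le\frac{(p-q)^2}8\Bigl(\frac1p+\frac1q\Bigr).$$

Both $\chi^2$-divergences between consecutive laws are at most $e^{2v(n)}-1$, by (2) at order $2$. Hence $\|\sqrt{p_{j+1}}-\sqrt{p_j}\|\le\eta$ in $L^2(\nu)$.

For $\theta=j+t\in[n,n+N]$ with $0\le t\le1$, interpolate the square roots:

$$q_\theta=(1-t)\sqrt{p_j}+t\sqrt{p_{j+1}} .$$

Then $1-\eta^2/4\le\|q_\theta\|^2\le1$ and $\|\partial_\theta q_\theta\|\le\eta$. Also $q_\theta^2\le(1-t)p_j+tp_{j+1}$, so accuracy gives

$$\int|\theta-y|\,q_\theta(y)^2\,d\nu(y)\le r\theta+2t(1-t)\le r\theta+\tfrac12 .$$

Let $\chi(\theta)=\sqrt{2/N}\sin(\pi(\theta-n)/N)$ on $[n,n+N]$. We have $\int\chi^2=1$, $\int\chi'^2=\pi^2/N^2$ and $\int\theta\chi^2=n+N/2$. Set $\Psi(\theta,y)=\chi(\theta)q_\theta(y)$, extended by zero outside this interval. Integrating against $d\theta\,d\nu(y)$ gives

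$$\iint(\partial_\theta\Psi)^2\le K:=\Bigl(\eta+\frac\pi N\Bigr)^2,$$

$$\iint|\theta-y|\Psi^2\le V:=r\Bigl(n+\frac N2\Bigr)+\frac12,$$

$$\iint\Psi^2\ge Z:=1-\frac{\eta^2}4 .$$

Apply Lemma 8 to each $\Psi(\cdot,y)$ and integrate over $y$. The result is $K+\kappa^3V\ge a\kappa^2Z$. Taking $\kappa=mZ/V$ gives $KV^2\ge m^3Z^3/2$. ∎

## 6 Reduction to log-concave noise

Proposition 9 is sharp only as $r\to0$, because it uses a single Rényi order and a narrow range of counts. For fixed $r$ we keep all orders and average over scales.

**Lemma 10.** Assume (2), and let $c=\limsup n^2v(n)<\infty$. There is a random variable $W\ge0$ with $\mathbb E|W-1|\le r$ such that

$$\operatorname{law}(e^hW)\rightsquigarrow_{ch^2}\operatorname{law}(W)\qquad\text{for all }h\in\mathbb R.\tag{6}$$

*Proof.* Replace $Y$ by $\max\{Y,0\}$, which preserves (2). Let $c_j=\sup_{i>j}i^2v(i)$, so that $c_j\to c$. For $1\le j<k$,

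$$\sum_{i=j+1}^k\sqrt{v(i)}\le\sqrt{c_j}\,\ln(k/j).$$

By Lemma 4, the laws $P_j$ and $P_k$ are related in both directions with budget $c_j\ln^2(k/j)$.

Let $\mu^\theta$ be the law of $e^{-\theta}Y$ under $P_{\lceil e^\theta\rceil}$, and put $\mu_T=\frac1T\int_T^{2T}\mu^\theta\,d\theta$. Accuracy gives

$$\int|w-1|\,d\mu_T(w)\le r+o(1).$$

So the measures $\mu_T$ are tight, and they converge weakly along some sequence $T\to\infty$. Let $W$ have the limiting law. Lower semicontinuity of the integral gives $\mathbb E|W-1|\le r$.

Fix $h$, and let $\mu^{\theta,h}$ be the law of $e^{-\theta}Y$ under $P_{\lceil e^{\theta+h}\rceil}$. By the first paragraph and post-processing,

$$D_\alpha(\mu^{\theta,h}\|\mu^\theta)\le\alpha(ch^2+o(1)),$$

uniformly in $\theta\ge T$. By joint convexity, the same bound holds for the averages over $\theta\in[T,2T]$.

Now $\mu^{\theta,h}$ is $\mu^{\theta+h}$ scaled by $e^h$. Shifting the averaging interval by $h$ changes the average by at most $|h|/T$ in total variation. So the average of $\mu^{\theta,h}$ converges to the law of $e^hW$ along the same sequence. Lower semicontinuity of $D_\alpha$ gives (6). ∎

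The limit $W$ may have an atom at zero, and $\ln W$ need not be log-concave. A rearrangement repairs both defects at no cost.

**Lemma 11.** If $W\ge0$ satisfies (6) and $\mathbb E|W-1|\le r<1$, then some $f\in\mathcal F$ has $\tau(f)\le c$ and $\operatorname{err}(f)\le r$.

The idea is to sort the values of the score in decreasing order. This keeps the law of the score and makes the noise more concentrated. The proof is in the appendix.

## 7 Proving the main theorems

**Proof of Theorem 3(a).** Lemmas 10 and 11 show that $\overline C(r)$ is at least the stated infimum.

Conversely, let $U$ have density $f\in\mathcal F$ with $\operatorname{err}(f)\le r$ and $\tau(f)<\infty$. For $0<t<1$ and $u\ne0$, we have $|e^{tu}-1|<|e^u-1|$. So $tU$ has error strictly below $r$, and Corollary 6 gives $\overline C(r)\le\tau(f)/t^2$. Let $t\to1$. ∎

**Proof of Theorem 2.**

*Upper bound.* Let $X$ have the Airy density. By symmetry and Proposition 7,

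$$\mathbb E|e^{\sigma X}-1|=\mathbb E\sinh(\sigma|X|)=m\sigma+O(\sigma^3).$$

This equals $r$ at some $\sigma=(r/m)(1+O(r^2))$. The noise $\sigma X$ has $\tau=m/\sigma^2$. By Theorem 3(a), $\overline C(r)\le m^3r^{-2}(1+O(r^2))$.

*Lower bound.* Take an admissible mechanism with $c=\liminf n^2v(n)<\infty$. Put

$$b=\sqrt{C_\star/2}=0.3958\ldots,\qquad t=2\sqrt r<1,\qquad \gamma=\frac{2t}{1-t}.$$

Apply Proposition 9 with $N=\lceil\gamma n\rceil$, along a sequence on which $n^2v(n)\to c$. On this sequence $n\eta\to\sqrt{c/2}$, so

$$\Bigl(\sqrt{c/2}+\frac\pi\gamma\Bigr)\,r\Bigl(1+\frac\gamma2\Bigr)\ge b .$$

Using $1+\gamma/2=1/(1-t)$ and $r=t^2/4$, we obtain

$$\sqrt{c/2}\ \ge\ \frac br(1-t)\Bigl(1-\frac{\pi t}{8b}\Bigr)\ \ge\ \frac br(1-t)^2 .$$

The last step holds because $\pi/8=0.3926\ldots<b$. Squaring gives $r^2c\ge C_\star(1-t)^4$. ∎

**Proof of Theorem 3(b).** Put $\sigma=\Phi^{-1}(\frac{1+r}2)$ and $\ell(x)=|e^{\sigma x-\sigma^2}-1|$. Splitting the integral at $x=\sigma$ gives $\int\ell\phi=2\Phi(\sigma)-1=r$, as in [10]. We will perturb the Gaussian so that this error falls while $\tau$ does not rise.

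*The perturbation.* Let $B$ be smooth and compactly supported, with $0\le B\le1$ and $B(\sigma)=1$. For small $\varepsilon>0$, the function

$$\nu_\varepsilon=\phi-\varepsilon B^{(4)}$$

is a positive probability density with mean zero. For every real $\lambda$,

$$\int e^{\lambda k}\nu_\varepsilon(k)\,dk=e^{\lambda^2/2}-\varepsilon\lambda^4\int e^{\lambda k}B(k)\,dk\ \le\ e^{\lambda^2/2}.\tag{7}$$

Define

$$g_\varepsilon(k)=\int_k^\infty t\,\nu_\varepsilon(t)\,dt=\phi(k)+\varepsilon\bigl(kB'''(k)-B''(k)\bigr),$$

$$x_\varepsilon(k)=k+\int_{-\infty}^k\Bigl(\frac{\nu_\varepsilon}{g_\varepsilon}-1\Bigr).$$

The function $g_\varepsilon$ is positive, and $x_\varepsilon$ is an increasing bijection of $\mathbb R$. Draw $K$ from $\nu_\varepsilon$ and set $X_\varepsilon=x_\varepsilon(K)$.

At the point $x_\varepsilon(k)$, the density of $X_\varepsilon$ is $g_\varepsilon(k)$ and its score is $-k$. So this density lies in $\mathcal F$. By (7), it has $\tau\le1/2$.

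*The error.* Since $(B'''/\phi)'=(B^{(4)}+kB''')/\phi$, we have, uniformly in $k$,

$$x_\varepsilon(k)=k+\varepsilon\Bigl(-\frac{B'''(k)}{\phi(k)}+\int_{-\infty}^k\frac{B''}{\phi}\Bigr)+O(\varepsilon^2).$$

Differentiate $\mathbb E\ell(X_\varepsilon)=\int\ell(x_\varepsilon)\nu_\varepsilon$ at $\varepsilon=0$, using dominated convergence. The terms $-\int\ell'B'''$ and $-\int\ell B^{(4)}$ cancel. By Fubini's theorem, what remains is

$$\int B''(t)R(t)\,dt,\qquad\text{where}\quad R(t)=\frac1{\phi(t)}\int_t^\infty\ell'\phi .$$

The function $R$ is continuous and satisfies $R'=tR-\ell'$ away from $\sigma$. At $\sigma$, the derivative $\ell'$ jumps by $2\sigma$, so $R'$ jumps by $-2\sigma$. On each side of $\sigma$, the second derivative $R''$ is bounded near $\sigma$. Therefore

$$\int B''R=-2\sigma+\int_{t\ne\sigma}BR'' .$$

This is negative when the support of $B$ is a short enough interval around $\sigma$.

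*Conclusion.* For such a $B$ and small $\varepsilon$, the noise $U=\sigma X_\varepsilon-\sigma^2$ has error below $r$ and $\tau\le1/(2\sigma^2)$. Its tails are Gaussian, so the error of $tU$ is continuous in $t$. Taking $t$ slightly above $1$ keeps the error below $r$ and strictly lowers $\tau$. Theorem 3(a) completes the proof. ∎

**Proof of Theorem 3(c).** The upper bound follows from (b), since $\Phi^{-1}(\frac{1+r}2)^2\sim2\ln\frac1{1-r}$.

For the lower bound, let $f\in\mathcal F$ have $\operatorname{err}(f)\le r$ and $\tau(f)=1/(2\sigma^2)$. Put

$$S(u)=\int_u^\infty f,\qquad z(u)=\sqrt{2\ln(1/S(u))},\qquad z_0=z(0).$$

By Proposition 5 and item 2 of Lemma 4, the function $z$ is $1/\sigma$-Lipschitz. Integration by parts gives

$$1-r\le1-\operatorname{err}(f)=\int_0^\infty\bigl(e^{-t}S(-t)-e^tS(t)\bigr)\,dt .$$

The integrand is at most

$$\exp\bigl(-t-\tfrac12(z_0-t/\sigma)_+^2\bigr)-\exp\bigl(t-\tfrac12(z_0+t/\sigma)^2\bigr).$$

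The range $t>\sigma^2$ contributes at most $e^{-\sigma^2}$. For $t\le\sigma^2$ there are two cases.

- If $z_0\ge\sigma$, the first exponential is at most $e^{-\sigma^2/2}$.
- If $z_0<\sigma$, the difference is nonpositive. Indeed,

$$(z_0+t/\sigma)^2-(z_0-t/\sigma)_+^2\le4(t/\sigma)\max\{z_0,t/\sigma\}\le4t .$$

In both cases $1-r\le(1+\sigma^2)e^{-\sigma^2/2}$. Hence $\sigma^2\le(2+o(1))\ln\frac1{1-r}$, uniformly in $f$, and part (a) gives the claim. ∎

## 8 Related work

The problem is due to Pujol and Desfontaines [15], and the closest work is Fitzsimons [10]. We take from him the formulation, the log-normal benchmark, and the use of monotonicity to control a window of counts. His lower bound passes through mutual information. Ours uses Hellinger distance and raises the coefficient by a factor of about $2.95$. Adding noise after a logarithmic transformation follows [9, 10].

The Airy density is not new. It is known to minimize Fisher information under an absolute moment constraint; see Ernst [8]. Alghamdi et al. [1] introduced it to differential privacy as the optimal additive noise for absolute error, in the limit of small sensitivity and many compositions. Their criterion is KL divergence. Definition 1 constrains all Rényi orders at once, including orders that grow with $n$. Propositions 5 and 7 supply that stronger guarantee.

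Several of our techniques have classical antecedents.

- Deriving bounds on shifted densities from exponential integrability of a logarithmic derivative goes back at least to Cruzeiro [6].
- Proposition 9 is an absolute-error analogue of the van Trees inequality [12], with the squared-sine prior used by Bickel [3].
- Lemma 10 is a Hunt–Stein averaging argument [13]. Geng and Viswanath [11] used averaging to find optimal additive noise under pure privacy.
- Lemma 11 uses the correspondence between log-concave laws and concave isoperimetric profiles [4]. Awan and Dong [2] developed a related correspondence between log-concave noise and trade-off functions.

## 9 Concluding remarks

The optimal budget for a group of size $n$ is $C_\star/(rn)^2$ to first order, as $n\to\infty$ and then $r\to0$. The saving over log-normal noise is about $1.6\%$ in this limit. So the existing mechanism was nearly optimal, and most of the earlier gap lay in the lower bound.

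Two questions remain. We do not know a closed form for the variational problem in Theorem 3(a) at intermediate $r$. Also, for fixed $r$, a mechanism might lower its budget at a sparse set of counts by spending more elsewhere. We have determined $\underline C(r)$, which measures this possibility, only asymptotically as $r\to0$.

## Appendix A: Omitted proofs

**Proof of Lemma 11.** Let $U=\ln W\in[-\infty,\infty)$, and let $F(u)=\Pr[U\le u]$ for real $u$. Since $\mathbb E|W-1|<1$, the variable $U$ is finite with positive probability. By (6), all translates of its law are mutually absolutely continuous. Hence $0<F(u)<1$ for all $u$, and $F$ is not constant.

*Sorting the likelihood ratio.* For $0<h\le1$, let $L_h$ be the density of the law of $U-h$ with respect to the law of $U$. Using (6) in both directions gives

$$\mathbb E\,L_h(U)^\beta\le e^{\beta(\beta-1)ch^2}\qquad(\beta>1\text{ or }\beta<0).\tag{8}$$

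Let $g_h:(0,1)\to\mathbb R$ be the nonincreasing rearrangement of $(L_h(U)-1)/h$, and put $J_h(p)=\int_0^pg_h$. Then $J_h(1)=0$. The integral of $(L_h(U)-1)/h$ over an event of probability $p$ is at most $J_h(p)$, so

$$F(u+h)-F(u)=\mathbb E\bigl[(L_h(U)-1)\mathbf 1_{U\le u}\bigr]\le h\,J_h(F(u)).\tag{9}$$

By (8) with $\beta=2$, the functions $g_h$ are bounded in $L^2(0,1)$. In particular, (9) shows that $F$ is Lipschitz.

*Passing to the limit.* The $g_h$ are monotone and bounded in $L^2$. By Helly's selection theorem, along some sequence $h\to0$ they converge almost everywhere to a nonincreasing function $g$. The $L^2$ bound upgrades this to convergence in $L^1$.

So $J_h$ converges uniformly to the concave function $J(p)=\int_0^pg$, which vanishes at $0$ and $1$. From (9),

$$F'\le J(F)\quad\text{almost everywhere}.\tag{10}$$

Since $F$ is not constant, $J$ is not identically zero. By concavity it is positive on $(0,1)$.

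Fix $\lambda\ne0$ and take $\beta=\lambda/h$ in (8). Along our sequence, $(1+hg_h)^{\lambda/h}\to e^{\lambda g}$ almost everywhere. Fatou's lemma gives

$$\int_0^1e^{\lambda g}\le e^{c\lambda^2}.\tag{11}$$

*The new density.* Jensen's inequality on $(0,p)$ and (11) give $e^{\lambda J(p)/p}\le e^{c\lambda^2}/p$. Optimizing over $\lambda$ yields

$$J(p)\le2p\sqrt{c\ln(1/p)}.$$

The same argument on $(p,1)$ gives this bound with $1-p$ in place of $p$ on the right. Hence $\int dp/J(p)$ diverges at both endpoints, and

$$H(p)=\int_{F(0)}^p\frac{dt}{J(t)}$$

is an increasing bijection from $(0,1)$ onto $\mathbb R$.

Its inverse $G$ is a distribution function with positive density $f=J(G)$. Almost everywhere, $(\ln f)'=g(G)$, which is nonincreasing. So $f\in\mathcal F$. Under $f$ the value of $G$ is uniform on $(0,1)$, and (11) therefore gives $\tau(f)\le c$.

*The error.* By (10), the function $H\circ F$ has derivative at most $1$, and it vanishes at $0$. Thus $F\le G$ on $[0,\infty)$ and $F\ge G$ on $(-\infty,0]$. It follows that

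$$\operatorname{err}(f)=\int_{-\infty}^0e^uG+\int_0^\infty e^u(1-G)\ \le\ \int_{-\infty}^0e^uF+\int_0^\infty e^u(1-F)=\mathbb E|W-1|\le r.\qquad∎$$
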